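\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}{\mathcal{S}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}

\title{Symmetric planar Gaussian fields\\ without a percolation phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
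Self-duality suggests that the excursion sets of a planar Gaussian field
undergo a percolation transition at level zero. This has been proved under
symmetry assumptions together with a rate of decay for the covariance. We
show that the rate cannot be dispensed with, even if the field has all the
symmetries of the square lattice and is positively associated. We construct a
smooth stationary Gaussian field with these properties, whose covariance tends
to zero, and whose excursion sets have only bounded components at every level.
Thus the critical level is not merely different from zero: it is infinite. We
further show that this behavior is generic, in the sense of Baire, among
such fields with a spectral density. In particular, it occurs arbitrarily
close to the Bargmann--Fock field.
\end{abstract}

\section{Introduction}\label{sec-intro}

\begin{definition}
Let $f$ be a continuous centered stationary Gaussian field on $\R^2$, with
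covariance $\kappa(z)=\E[f(0)f(z)]$. The \emph{critical level} of $f$ is
\[
\ell_c(f):=\inf\bigl\{\ell\in\R:\
\prob[\{f\le \ell\}\text{ has an unbounded component}]>0\bigr\},
\]
where $\inf\varnothing=\infty$. We call $f$ \emph{square-symmetric} if its
law is invariant under the maps $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(-x,y)$.
\end{definition}

Excursion sets of Gaussian fields are a basic model of dependent continuum
percolation. They arise in the physics of disordered media and in the study of
nodal domains (see, e.g., the survey \cite{Isichenko}). In the plane, the theory
rests on the following three points:
\begin{enumerate}
\item[(1)] \textit{Self-duality.} The sets $\{f\le0\}$ and $\{f\ge0\}$ have the
same law, and a path in one of them blocks the other. This led
physicists to the prediction $\ell_c=0$ \cite{Dykhne,ZallenScher}. The
heuristic makes no reference to the speed at which correlations decay.

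\item[(2)] \textit{The lower bound.} If $\kappa\ge0$, then $f$ is positively
associated \cite{Pitt}. For smooth nondegenerate square-symmetric fields,
positive association and ergodicity suffice to rule out percolation at level
zero \cite{Alexander}, so that $\ell_c\ge0$. Box-crossing estimates at level zero
were proved in \cite{BeffaraGayet}. It is now understood that estimates of this
kind require only symmetry and positive association \cite{KST}.

\item[(3)] \textit{The upper bound.} Molchanov and Stepanov \cite{MS} proved that
$\ell_c<\infty$ for fields with fast decay of correlations; see \cite{Muirhead}
for polylogarithmic decay. Rivera and Vanneuville \cite{RV} proved that
$\ell_c=0$ for the Bargmann--Fock field, $\kappa(z)=e^{-|z|^2/2}$. This was
extended to classes of positively correlated square-symmetric fields with
polynomial decay in \cite{MV,GV,Rivera}. Muirhead, Rivera and Vanneuville
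\cite{MRV} removed the positivity assumption and, under symmetry and
nondegeneracy hypotheses, needed only
$|\kappa(z)|(\log\log|z|)^{2+\delta}\to0$ for some $\delta>0$.
\end{enumerate}
All the results in (3) assume a rate of decay, although in \cite{MRV} it is
extremely slow. They leave open whether the qualitative hypotheses in (2), or
these hypotheses together with $\kappa(z)\to0$, already imply that $\ell_c=0$, or
at least that $\ell_c<\infty$.

In this paper we answer both questions in the negative.

\begin{Theorem}\label{thm-main}
There exists a centered stationary square-symmetric Gaussian field $f$ on
$\R^2$ with the following properties:
\begin{enumerate}
\item[(1)] $f$ has $C^\infty$ sample paths and an absolutely continuous spectral
measure;
\item[(2)] $\kappa(z)>0$ for all $z$, and $\kappa(z)\to0$ as $|z|\to\infty$;
\item[(3)] almost surely, for all $\ell\in\R$ and $r\ge0$, the closed
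$r$-neighborhoods of $\{f\le\ell\}$ and of $\{f\ge\ell\}$ have only bounded
components.
\end{enumerate}
In particular, $\ell_c(f)=\infty$.
\end{Theorem}

By (2), the field is mixing and positively associated. It is also
nondegenerate in the strongest sense: any finitely many distinct derivatives
$\partial^\alpha f(z)$ are linearly independent, since a nonzero
exponential polynomial vanishes only on a Lebesgue null set. Restricting $f$ to
the lattice, we obtain from (3) a discrete counterpart.

\begin{Corollary}
There exists a centered stationary square-symmetric Gaussian field on $\Z^2$,
with positive covariance tending to zero, none of whose excursion sets contains
an infinite cluster. This remains true if any two sites within a fixed distance
are declared adjacent.
\end{Corollary}

The field of Theorem \ref{thm-main} is not an isolated example.

\begin{definition}
Let $\scal$ be the set of functions $\rho\ge0$ on $\R^2$ (modulo null sets) that
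are invariant under the symmetries of the square and satisfy
\[
\|\rho\|_k:=\int(1+|\xi|)^k|\rho(\xi)|\,d\xi<\infty\quad\text{for all }k\in\mathbb N,
\qquad
\kappa_\rho(z):=\int e^{i\xi\cdot z}\rho(\xi)\,d\xi\ge0\quad\text{for all }z.
\]
We give $\scal$ the topology of the norms $\|\cdot\|_k$. For $\rho\in\scal$, we
denote by $f_\rho$ the centered stationary Gaussian field with covariance
$\kappa_\rho$.
\end{definition}

The set $\scal$ is closed in a Fr\'echet space, so the Baire category theorem
applies to it. Each $f_\rho$ is smooth and square-symmetric, and $\kappa_\rho$
tends to zero by the Riemann--Lebesgue lemma.

\begin{Theorem}\label{thm-generic}
There is a dense $G_\delta$ subset of $\scal$ on which $f_\rho$ has all the
properties listed in Theorem \ref{thm-main}.
\end{Theorem}

Theorem \ref{thm-main} is contained in Theorem \ref{thm-generic}. Since the
spectral density of the Bargmann--Fock field belongs to $\scal$, that field is a
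limit of fields with no phase transition.

The main step is to show that a field of arbitrarily small variance can surround
the origin by an arbitrarily high barrier. We say that a compact set
$\Gamma\subset\R^2$ \emph{encloses the origin} if the origin lies in a bounded
component of $\R^2\setminus\Gamma$.

\begin{Proposition}\label{prop-key}
For any $\eps\in(0,1)$ and $H>0$, there exists a centered stationary
square-symmetric Gaussian field $F$ with $C^\infty$ covariance and
$\Var F(0)\le\eps$ such that, with probability at least $1-\eps$, the set
$\{F>H\}$ contains a compact set enclosing the origin.
\end{Proposition}

The field that we construct has the form
\[
F(x,y)=q(x,y)+\sum_{j=1}^J\bigl(g_j(x)+g_j'(y)\bigr).
\]
Here $q$ is a sum of $K$ independent periodic fields, each of size
$\sqrt{\eps/K}$. The one-dimensional processes $g_j,g'_j$ have tiny variance, and
become large only at the $j$th of a rapidly growing sequence of scales. At that
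scale they create high ridges and deep trenches parallel to the axes. Where a
ridge meets a trench the two cancel, and whether the ridge can be followed
across the trench is decided by a minimax value of $q$. We shape the ridges and
trenches like combs, and the spacing of the teeth determines, for each summand of
$q$ separately, which of two minimax values is relevant. Every fixed set of
choices gives a total of mean zero. However, we try all the choices, one at each
scale, and the best one gives a total of order $\sqrt{\eps K}$.

The construction leaves several directions untouched:
\begin{itemize}
\item\textit{Rates.} The covariance in Theorem \ref{thm-main} decays extremely
slowly, and we make no attempt to quantify or optimize its decay.

\item\textit{More symmetry.} The proof uses that a ridge has to cross only one
family of parallel trenches. It does not apply to fields with hexagonal or full
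rotational symmetry.

\item\textit{Finite critical levels.} We do not determine which values in
$(0,\infty)$ occur as $\ell_c(f_\rho)$ for $\rho\in\scal$.
\end{itemize}

The rest of the paper is arranged as follows. In Section \ref{sec-minimax} we
construct $q$, and in Section \ref{sec-extremes} we describe the extremes of the
processes $g_j$. In Section \ref{sec-barriers} we combine the two to prove
Proposition \ref{prop-key}. Finally, in Section \ref{sec-generic} we deduce
Theorem \ref{thm-generic}. Apart from textbook facts, the only result that we
quote is the large deviation principle for Gaussian measures.

\section{Periodic fields and minimax values}\label{sec-minimax}

In this section we construct the field $q$. The gain comes from the existence of
two different ways of attaching a self-dual value to a function of two
variables.

\subsection{Two minimax values}

For a continuous function $Q(u,v)$ on the torus $(\R/\Z)^2$, put
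\begin{align*}
A_1(Q)&=\min_v\max_u Q(u,v), & B_1(Q)&=\max_v\min_u Q(u,v),\\
A_2(Q)&=\max_u\min_v Q(u,v), & B_2(Q)&=\min_u\max_v Q(u,v),
\end{align*}
and $\Phi_s=A_s+B_s$ for $s=1,2$. These functionals are Lipschitz in the supremum
norm. Since $A_s(-Q)=-B_s(Q)$, both $\Phi_1$ and $\Phi_2$ are odd.

From now on, $Q$ denotes the random trigonometric polynomial
\[
Q(u,v)=\sum_{n_1,n_2=-2}^{2}\bigl(\xi_{n_1,n_2}\cos2\pi(n_1u+n_2v)
+\xi'_{n_1,n_2}\sin2\pi(n_1u+n_2v)\bigr)
\]
with independent standard Gaussian coefficients. It is stationary, has variance
$25$, and its law is unchanged if either variable changes sign. Let $Q'$ be an
independent copy. Let $s=s(Q,Q')\in\{1,2\}$ maximize $\Phi_s(Q)+\Phi_s(Q')$, with
$s=1$ in case of a tie, and define
\begin{equation}\label{eq-VW}
V=A_s(Q)+B_s(Q'),\qquad W=A_s(Q')+B_s(Q).
\end{equation}

\begin{Lemma}\label{lem-gain}
We have $\E V=\E W=\gamma$ for some $\gamma>0$.
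\end{Lemma}

\begin{proof}
Exchanging $Q$ and $Q'$ preserves $s$ and exchanges $V$ and $W$. Hence, writing
$X_i=\Phi_i(Q)+\Phi_i(Q')$, we have
\[
\E V=\E W=\tfrac12\E\max(X_1,X_2)=\tfrac14\E|X_1-X_2|,
\]
where we used that $\E X_1=\E X_2=0$ by oddness. The support of the law of $Q$
consists of all real trigonometric polynomials of degree at most $2$ in each
variable. By continuity, it suffices to find one such polynomial $Q_0$ with
$\Phi_1(Q_0)\ne\Phi_2(Q_0)$. Measuring $u$ and $v$ in radians, take
\[
Q_0(u,v)=\tfrac14(\cos u-\cos v)+(1-\cos u)(1-\cos v)\sin(u-v).
\]
Since $Q_0(u,0)\le0\le Q_0(0,v)$ for all $u,v$, and $A_2\le A_1$ always, we get
$A_1(Q_0)=A_2(Q_0)=0$.

Given $u$, the closed arc $\{v:\sin(u-v)\ge1/2\}$ has length $2\pi/3$, so it is
not contained in the open arc $\{v:\cos v>1/2\}$. Thus there is $v$ with
\[
Q_0(u,v)\ge\tfrac14(\cos u-\tfrac12)+\tfrac14(1-\cos u)=\tfrac18,
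\]
and $B_2(Q_0)\ge1/8$. In the same way, given $v$ there is $u$ with
$\sin(u-v)\le-1/2$ and $\cos u\le1/2$, and then $Q_0(u,v)\le-1/8$. So
$B_1(Q_0)\le-1/8$, and $\Phi_2(Q_0)-\Phi_1(Q_0)\ge1/4$.
\end{proof}

\subsection{Choosing between the values by arithmetic progressions}

\begin{definition}\label{def-fav}
Let $M$ be an odd positive integer, let $D$ be a divisor of $M$, and let $H>0$.
Let $q:\R^2\to\R$ be $M$-periodic in each variable. We say that $q$ is
\emph{$(D,H)$-favorable} if for every $P\in\{1,2,4,\dots\}$ and every $x_*\in\R$
there is $x^*\in x_*+P\Z$ with the following property: for every $y_0\in\R$ there
is $n\in\{0,\dots,M-1\}$ such that
\begin{equation}\label{eq-fav}
q(x^*+nDP,\,y)\ge H\qquad\text{for all }y\in y_0+D\Z.
\end{equation}
\end{definition}

We write $q^{T}(x,y)=q(y,x)$.

\begin{Lemma}\label{lem-q}
For any $\eps\in(0,1)$ and $H>0$, there exist an odd integer $M$, a number
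$S\ge1$, and a centered stationary square-symmetric Gaussian trigonometric
polynomial $q$, which is $M$-periodic in each variable, such that
$\Var q(0)=\eps/2$ and the following hold with probability at least $1-\eps/2$:
\begin{enumerate}
\item[(i)] $|q|$, $|\partial_xq|$ and $|\partial_yq|$ are bounded by $S$;
\item[(ii)] there is a (random) divisor $D$ of $M$ such that both $q$ and $q^T$
are $(D,H)$-favorable.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $(Q_k,Q_k')$, $1\le k\le K$, be independent copies of $(Q,Q')$, with
corresponding variables $s_k,V_k,W_k$. Let $p_1,p_1',\dots,p_K,p_K'$ be distinct
odd primes, let $M$ be their product, and let $p_{\min}$ be the least of them.
With $\theta=\sqrt{\eps/(100K)}$, define
\[
q(x,y)=\theta\sum_{k=1}^K\Bigl[Q_k\Bigl(\frac{x}{p_k},\frac{y}{p_k'}\Bigr)
+Q'_k\Bigl(\frac{y}{p_k},\frac{x}{p_k'}\Bigr)\Bigr].
\]
This field is stationary and square-symmetric, and has variance $\eps/2$.

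We have $\theta K\to\infty$ as $K\to\infty$. By Lemma \ref{lem-gain} and the law
of large numbers, we can therefore fix $K$ so that, with probability at least
$1-\eps/6$,
\begin{equation}\label{eq-lln}
\theta\sum_kV_k\ge H+1\qquad\text{and}\qquad\theta\sum_kW_k\ge H+1.
\end{equation}
Next we fix the primes so large that, with probability at least $1-\eps/6$,
\begin{equation}\label{eq-lip}
\frac{\theta}{p_{\min}}\sum_k\bigl(\|\nabla Q_k\|_\infty+\|\nabla Q_k'\|_\infty\bigr)\le1.
\end{equation}
Finally we fix $S$ so that (i) holds with probability at least $1-\eps/6$. It
remains to deduce (ii) from (\ref{eq-lln}) and (\ref{eq-lip}).

If $s_k=1$, call $p_k$ \emph{free} and $p'_k$ \emph{locked}. If $s_k=2$, call
$p_k$ locked and $p'_k$ free. Let $D$ be the product of the locked primes, and let
$P$ and $x_*$ be as in Definition \ref{def-fav}. We use three observations:
\begin{enumerate}
\item[(a)] Since $P$ is coprime to $D$, the Chinese remainder theorem allows us
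to choose $x^*\in x_*+P\Z$ so that, for all locked $p$ simultaneously, $x^*/p$ is
within $1/p$ of a prescribed point of $\R/\Z$.
\item[(b)] Since $DP$ is coprime to $M/D$, we can then choose
$n\in\{0,\dots,M-1\}$ so that $x=x^*+nDP$ satisfies similar prescriptions for all
free $p$. For locked $p$ we still have $x/p=x^*/p$ in $\R/\Z$.
\item[(c)] For locked $p$ and $y\in y_0+D\Z$, we have $y/p=y_0/p$ in $\R/\Z$.
\end{enumerate}
The prescriptions in (b) may depend on $y_0$, while those in (a) may not.

Suppose that $s_k=1$. In (a), prescribe for $x^*/p'_k$ a maximizer of
$v\mapsto\min_uQ_k'(u,v)$. In (b), prescribe for $x/p_k$ a maximizer of
$u\mapsto Q_k(u,y_0/p_k')$. By (c), for all $y\in y_0+D\Z$ the $k$th bracket in
the definition of $q$ is at least
\[
A_1(Q_k)+B_1(Q_k')-\bigl(\|\nabla Q_k\|_\infty+\|\nabla Q_k'\|_\infty\bigr)/p_{\min}.
\]
Suppose that $s_k=2$. In (a), prescribe for $x^*/p_k$ a maximizer of
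$u\mapsto\min_vQ_k(u,v)$. In (b), prescribe for $x/p'_k$ a maximizer of
$v\mapsto Q'_k(y_0/p_k,v)$. We obtain the same bound with $A_2,B_2$ in place of
$A_1,B_1$.

In both cases the main term is $V_k$. Summing over $k$ and using (\ref{eq-lln})
and (\ref{eq-lip}), we get (\ref{eq-fav}). The field $q^T$ is obtained from $q$ by
exchanging $Q_k$ and $Q_k'$ for every $k$. This preserves $D$ and replaces $V_k$
by $W_k$, so $q^T$ is $(D,H)$-favorable as well.
\end{proof}

\section{Extremes of processes with small variance}\label{sec-extremes}

In this section we show that a stationary process of small variance, observed
over a suitably long time, has extremes of prescribed height and shape. The
statement is of the type of Strassen's functional law \cite{Strassen}, in the
form given to it for moving windows by R\'ev\'esz \cite{Revesz}. We include the
short proof, which is based on the following standard theorem (see
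\cite[Section 3.4]{DS}).

\begin{Theorem}\label{thm-ldp}
Let $Z$ be a centered Gaussian random element of a separable Banach space. Put
$I(h)=\|h\|^2/2$ on its Cameron--Martin space, where $\|\cdot\|$ is the
Cameron--Martin norm, and $I(h)=\infty$ elsewhere. Then the sublevel sets of $I$
are compact, and for all closed $C$ and open $O$,
\[
\limsup_{\sigma\downarrow0}\sigma^2\log\prob[\sigma Z\in C]\le-\inf_CI,
\qquad
\liminf_{\sigma\downarrow0}\sigma^2\log\prob[\sigma Z\in O]\ge-\inf_OI.
\]
\end{Theorem}

\begin{Lemma}\label{lem-extremes}
Let $c$ be a smooth even positive definite function on $\R$, supported in
$[-\Lambda,\Lambda]$, with $c(0)=1$. Fix $a\ge1$, $\eta\in(0,1]$ and $T,R>0$. For
an integer $P>\max(2\Lambda,1)$, let $g$ be the $P$-periodic centered stationary
Gaussian process with covariance
\[
\sigma^2\sum_{n\in\Z}c(t+nP),\qquad\text{where }\sigma^2=\frac{a^2}{2\log P}.
\]
Then, with probability tending to $1$ as $P\to\infty$:
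\begin{enumerate}
\item[(i)] $|g|\le a+\eta$ everywhere;
\item[(ii)] whenever $b\ge0$ and $g(y)\le-a+b$, we have
\[
|g(y+t)+a\,c(t)|\le\sqrt{2a(b+1)}+1\qquad\text{for all }|t|\le\Lambda;
\]
\item[(iii)] for every $x\in\R$ there is $x'\in x+T\Z$ such that
$|g(x'+t)-a\,c(t)|\le\eta$ for all $|t|\le\Lambda$;
\item[(iv)] $|g|\le\eta$ on $[-R,R]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $Z$ be the centered stationary Gaussian process with covariance $c$. On any
interval of length at most $P-\Lambda$, the process $g$ has the law of
$\sigma Z$. Since $\sigma\to0$, this gives (iv).

Let $\hcal$ be the reproducing kernel Hilbert space of $c$. Translations are
isometries of $\hcal$, and $\|c\|_\hcal=1$. For $h\in\hcal$ we have
$h(0)=\langle h,c\rangle_\hcal$ and $\|h\|_\infty\le\|h\|_\hcal$. Put
$\Lambda'=\Lambda+1$, and apply Theorem \ref{thm-ldp} to $Z$ in
$C[-\Lambda',\Lambda']$. The set $\mathcal B=\{I\le a^2/2\}$ consists of the
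restrictions of the functions $h\in\hcal$ with $\|h\|_\hcal\le a$. Note that
$P=\exp(a^2/2\sigma^2)$.

Let $C$ be the closed set of functions at distance at least $\eta$ from
$\mathcal B$. The sublevel sets of $I$ are compact, so $\inf_CI>a^2/2$. Hence
$\prob[\sigma Z\in C]\le P^{-1-\delta}$ for some $\delta>0$ and all large $P$.
Take a union bound over the windows centered at $0,1,\dots,P-1$, and use
periodicity and the translation invariance of $\hcal$. We find that with
probability tending to $1$, for every $y\in\R$ there is $h\in\hcal$ with
\[
\|h\|_\hcal\le a\qquad\text{and}\qquad|g(y+t)-h(t)|\le\eta\quad\text{for all }|t|\le\Lambda.
\]
This gives (i). If $g(y)\le-a+b$, then $h(0)\le-a+b+1$, and so
\[
\|h+ac\|_\hcal^2=\|h\|_\hcal^2+2ah(0)+a^2\le2a(b+1).
\]
This gives (ii).

For (iii), let $O$ be the open ball of radius $\eta/2$ around $ac$ in
$C[-\Lambda',\Lambda']$. It contains $(a-\eta/4)c$, so $\inf_OI<a^2/2$. Hence
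$\prob[\sigma Z\in O]\ge P^{-1+\delta'}$ for some $\delta'>0$ and all large $P$.
Fix a multiple $T'$ of $T$ with $T'\ge3\Lambda'$. For a fixed $x$, the
$\lfloor P/T'\rfloor$ windows of radius $\Lambda'$ centered at $x+nT'$,
$0\le n<\lfloor P/T'\rfloor$, are at distance at least $\Lambda$ from one another
modulo $P$. The restrictions of $g$ to them are therefore independent, and with
probability tending to $1$ one of them lies in $O$.

Choose $\omega\in(0,1]$ such that $|ac(t)-ac(t')|\le\eta/2$ whenever
$|t-t'|\le\omega$, and apply the last conclusion to each $x$ in a finite
$\omega$-net of $[0,T]$. Then (iii) follows for all $x\in\R$.
\end{proof}

\section{High barriers in fields of small variance}\label{sec-barriers}

In this section we prove Proposition \ref{prop-key}. Fix once and for all a smooth
even positive definite function $\tau$ on $\R$, supported in $[-1,1]$, with
$0\le\tau\le1=\tau(0)$. For instance, $\tau$ can be the normalized
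self-convolution of a nonnegative even bump function. For $m,\Lambda>0$, define
the \emph{comb}
\[
c_{m,\Lambda}(t)=\tau\Bigl(\frac t\Lambda\Bigr)\,\frac{2+\cos(2\pi t/m)}{3}.
\]
It is a product of positive definite functions, and it satisfies the hypotheses
of Lemma \ref{lem-extremes}.

\subsection{Following a ridge across the trenches}

The argument of this subsection is deterministic. We are given an odd integer $M$,
a divisor $D$ of $M$, a power of two $P$ (possibly $P=1$), and numbers $S\ge1$,
$H>0$ and $\alpha\ge0$. Put
\[
m=DP,\qquad b=S+H,\qquad r=\sqrt{2a(b+1)}+1.
\]
Since $r/a\to0$ as $a\to\infty$, we can choose $a$ so large that
\begin{gather}
a/3-r\ge H+S+2\alpha+4,\label{eq-a1}\\
1-\cos(2\pi t/m)\le3(r+b)/a\quad\Longrightarrow\quad\dist(t,m\Z)\le1/S.\label{eq-a2}
\end{gather}
We then choose $\Lambda\ge Mm$ so large that
\begin{equation}\label{eq-Lambda}
a\,\tau(t/\Lambda)\ge a-1\qquad\text{for all }|t|\le Mm.
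\end{equation}

\begin{Lemma}\label{lem-ridge}
With parameters as above, suppose that:
\begin{enumerate}
\item[(1)] $q$ is $(D,H)$-favorable, $|q|\le S$ and $|\partial_yq|\le S$;
\item[(2)] $E,E':\R\to\R$ are continuous and bounded in absolute value by
$\alpha+1$, the function $E$ is $P$-periodic, and $\max E\ge\alpha-1$;
\item[(3)] $g,g':\R\to\R$ are continuous and periodic, and satisfy
\textup{(i)--(iii)} of Lemma \ref{lem-extremes} with $c=c_{m,\Lambda}$, $T=MP$ and
some $\eta\le1$.
\end{enumerate}
Then for some $x'\in\R$, the strip $[x',x'+\Lambda]\times\R$ contains a polygonal
path, along which $y$ is nondecreasing and runs from $-\infty$ to $\infty$, and on
which
\[
G(x,y):=q(x,y)+E(x)+E'(y)+g(x)+g'(y)\ge H-6.
\]
\end{Lemma}

\begin{proof}
\textit{The ridge.} Choose $x_*$ with $E(x_*)\ge\alpha-1$, and let
$x^*\in x_*+P\Z$ be given by Definition \ref{def-fav}. Let $x'\in x^*+MP\Z$ be
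given by property (iii) of $g$. Since $q$ is $M$-periodic, (\ref{eq-fav}) also
holds with $x'$ in place of $x^*$. Put
\[
x_n=x'+nm,\qquad0\le n<M.
\]
All these points lie in $x_*+P\Z$, so $E(x_n)+E'(y)\ge-2$ for every $y$. By (iii)
and (\ref{eq-Lambda}),
\[
g(x_n)\ge a-2,\qquad g(x)\ge a/3-2\quad\text{for all }x\in[x',x'+Mm].
\]
In particular,
\begin{equation}\label{eq-tooth}
G(x_n,y)\ge q(x_n,y)+a-4+g'(y)\qquad\text{for all }n\text{ and }y.
\end{equation}

\textit{The trenches.} Call $y$ \emph{deep} if $g'(y)\le-a+b$, and \emph{shallow}
if $g'(y)\ge-r$. By (\ref{eq-a1}), we have $-a+b<-r$, so no point is both. We make
three observations.
\begin{enumerate}
\item[(a)] If $y$ is not deep, then (\ref{eq-tooth}) gives
$G(x_n,y)\ge-S-4+b=H-4$ for every $n$.

\item[(b)] If $y$ is shallow, then for all $x\in[x',x'+Mm]$ we have, by
(\ref{eq-a1}),
\[
G(x,y)\ge-S-2(\alpha+1)+(a/3-2)-r\ge H.
\]

\item[(c)] If $y_0$ is deep, then $y_0\pm\Lambda$ are shallow, and there is
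$n=n(y_0)$ such that $G(x_n,y)\ge H-6$ for all $y\in[y_0-\Lambda,y_0+\Lambda]$.
\end{enumerate}
To prove (c), note that property (ii) of $g'$ gives
\[
g'(y_0+t)\ge-a\,c(t)-r\qquad\text{for all }|t|\le\Lambda.
\]
Since $c(\pm\Lambda)=0$, the points $y_0\pm\Lambda$ are shallow. Let $n$ be the
index given by (\ref{eq-fav}) for $y_0$. In view of (a), we only need to consider
deep points $y=y_0+t$ with $|t|\le\Lambda$. For these, the last display gives
$a(1-c(t))\le r+b$. Since $1-c(t)\ge(1-\cos(2\pi t/m))/3$, it follows from
(\ref{eq-a2}) that $y$ is within $1/S$ of $y_0+m\Z\subset y_0+D\Z$. Hence
$q(x_n,y)\ge H-1$. As $g'\ge-a-1$ by property (i), (\ref{eq-tooth}) yields
$G(x_n,y)\ge H-6$.

\textit{The path.} The points that are not shallow form an open set. Call a
component of this set a \emph{trench} if it contains a deep point $y_0$. By (c),
the trench is then an interval $(y_-,y_+)\subset(y_0-\Lambda,y_0+\Lambda)$, and
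its endpoints are shallow. Since $g'$ is uniformly continuous, the lengths of the
trenches are bounded below, so any bounded interval meets only finitely many.

The path runs upward along the line $x=x_0$ outside the trenches. On reaching a
trench $(y_-,y_+)$, it moves horizontally to $x=x_{n(y_0)}$, runs up to height
$y_+$, and returns horizontally to $x=x_0$. By (a), (b) and (c), we have
$G\ge H-6$ along the whole path.
\end{proof}

\subsection{Proof of Proposition \ref{prop-key}}

We show that for any $\eps\in(0,1)$ and $H>0$ the conclusion holds with the set
$\{F\ge H-8\}$ in place of $\{F>H\}$. This is sufficient, since $H$ is arbitrary.

Let $q$, $M$ and $S$ be given by Lemma \ref{lem-q}. List the divisors of $M$ as
$D_1,\dots,D_J$, and put $\eta=1/J$. We define by induction deterministic numbers
$a_j$, $\Lambda_j$ and $P_j$, and processes $g_j$ and $g_j'$, for $1\le j\le J$.
We start from $P_0=1$, and write
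\[
R_j=3MP_j,\qquad\alpha_j=\sum_{i<j}a_i,\qquad m_j=D_jP_{j-1}.
\]
At step $j$, choose $a_j$ and $\Lambda_j$ satisfying
(\ref{eq-a1})--(\ref{eq-Lambda}) with $D=D_j$, $P=P_{j-1}$ and $\alpha=\alpha_j$.
Then apply Lemma \ref{lem-extremes} with
\[
c=c_{m_j,\Lambda_j},\qquad a=a_j,\qquad T=MP_{j-1},\qquad R=R_{j-1}.
\]
We can choose a power of two $P_j>\max(P_{j-1},2\Lambda_j)$ so large that the
resulting $P_j$-periodic process has variance at most $\eps/(4J)$, and satisfies
(i)--(iv) with probability at least $1-\eps/(4J)$. Let $g_j$ and $g_j'$ be two
independent copies of it, independent of everything defined earlier. Finally, put
\[
G_j(x,y)=q(x,y)+\sum_{i\le j}\bigl(g_i(x)+g_i'(y)\bigr),\qquad F=G_J.
\]
The field $F$ is centered, Gaussian, stationary and square-symmetric. Its
covariance is smooth, and its variance is at most $\eps$. With probability at
least $1-\eps$, the conclusions of Lemma \ref{lem-q} hold and all the $2J$
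processes satisfy (i)--(iv). We work on this event.

Let $j$ be such that $q$ and $q^T$ are $(D_j,H)$-favorable, and put
\[
E=\sum_{i<j}g_i,\qquad E'=\sum_{i<j}g_i'.
\]
Both functions are $P_{j-1}$-periodic, and by (i) both are bounded in absolute
value by $\alpha_j+1$. We claim that both have maximum at least $\alpha_j-1$.
Indeed, suppose that $\sum_{l<i}g_l(x)\ge\sum_{l<i}(a_l-\eta)$ at some point $x$.
By (iii), there is $x'\in x+MP_{i-1}\Z$ with $g_i(x')\ge a_i-\eta$. The sum
$\sum_{l<i}g_l$ takes the same value at $x'$ as at $x$, so the claim follows by
induction on $i$.

Thus Lemma \ref{lem-ridge} applies to $G_j$. It gives a path, unbounded in both
vertical directions and contained in a vertical strip of width
$\Lambda_j\le P_j$, on which $G_j\ge H-6$. The function $G_j$ is
$MP_j$-periodic, and $MP_j=R_j/3$. Translating the path, we obtain bottom-to-top
crossings of the two rectangles
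\[
[R_j/3,R_j]\times[-R_j,R_j]\qquad\text{and}\qquad[-R_j,-R_j/3]\times[-R_j,R_j]
\]
inside $\{G_j\ge H-6\}$. Applying the lemma to $q^T$, with $(E,g_j)$ and
$(E',g_j')$ exchanged, we also obtain left-to-right crossings of the two
transposed rectangles. The union of the four crossings is a compact subset of
$[-R_j,R_j]^2$ that encloses the origin.

By (iv), for every $i>j$ we have $|g_i|,|g_i'|\le\eta$ on $[-R_j,R_j]$. Hence
$F\ge G_j-2\ge H-8$ on the four crossings, which completes the proof.\qed

\begin{remark}
It is essential that the scale $R_j$ at which the barrier appears is random. If
$s$ is fixed in advance, the variables $V$ and $W$ in (\ref{eq-VW}) have mean
zero, and the argument gives no gain. This is why the construction is compatible
with sharp threshold results for crossings at a given scale, such as those in
\cite{MRV}.
\end{remark}

\section{Generic absence of percolation}\label{sec-generic}

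In this section we prove Theorem \ref{thm-generic}. Write $B_R=[-R,R]^2$. For
$f\in C(\R^2)$ and integers $R>N\ge1$, define
\[
f^{(N)}(z)=\min_{|w-z|\le N}f(w),\qquad
T_{N,R}(f)=\inf_{\pi}\max_{z\in\pi}f^{(N)}(z),
\]
where $\pi$ ranges over the paths in $B_R$ from $B_N$ to $\partial B_R$. The
functional $T_{N,R}$ is continuous for locally uniform convergence. Therefore
\[
\acal_N=\bigcup_{R>N}\{f:T_{N,R}(f)>N\}
\]
is an open subset of $C(\R^2)$.

We use the following standard fact. Suppose that the covariances of a sequence of
smooth centered stationary Gaussian fields converge pointwise to that of another
such field, and that the second moments of their spectral measures are bounded.
Then the fields are tight in $C(\R^2)$ by Kolmogorov's criterion, and so they
converge in law. By the portmanteau theorem, the probability of $\acal_N$ is lower
semicontinuous along such sequences. In particular, the set
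\[
U_N=\{\rho\in\scal:\ \prob[f_\rho\in\acal_N]>1-1/N\}
\]
is open in $\scal$. To prove that it is dense, we need a Peierls estimate.

\begin{Lemma}\label{lem-peierls}
Let $f_0$ be a continuous centered stationary Gaussian field with compactly
supported covariance, and let $N\ge1$. There is $h>0$ such that for all
$\delta,R>0$, the following holds with probability tending to $1$ as
$\lambda\to\infty$: no path in $\{f_0^{(N)}\le-h\}$ starts in $B_{\lambda R}$ and
ends at distance $\delta\lambda$ from its starting point.
\end{Lemma}

\begin{proof}
Suppose that the covariance vanishes outside $B_{r_0}$. Tile the plane by closed
squares of side $r_1=r_0+2N+1$, and call a square \emph{bad} if it meets
$\{f_0^{(N)}\le-h\}$. Choose $h$ so that each square is bad with probability at
most $16^{-4}$. Split the squares into four classes according to the parities of
their coordinates. Within each class, the squares are bad independently.

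Starting from a given square, there are at most $8^n$ sequences of $n$ distinct
squares in which consecutive squares touch. In each sequence, at least $n/4$
squares belong to the same class. So the probability that some such sequence
consists of bad squares is at most $8^n16^{-n}=2^{-n}$. A path as in the statement
produces a bad sequence with $n=\lfloor\delta\lambda/(2r_1)\rfloor$ that starts in
one of $O(\lambda^2)$ squares. The assertion follows by a union bound.
\end{proof}

\begin{Lemma}\label{lem-dense}
For every $N$, the set $U_N$ is dense in $\scal$.
\end{Lemma}

\begin{proof}
Let $\chi(x,y)=\tau(x)\tau(y)$, and let $\varphi_L$ be the spectral density of
$\chi(\cdot/L)$. The functions $\varphi_L$ are dilates of a Schwartz probability
density, and form an approximate identity as $L\to\infty$. For $\rho\in\scal$, we
have $\rho*\varphi_L\in\scal$ and $\rho*\varphi_L\to\rho$. The covariance
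$\kappa_\rho\,\chi(\cdot/L)$ of $\rho*\varphi_L$ has compact support.

It therefore suffices to prove the following. Given $\rho_0\in\scal$ with
compactly supported covariance, $k\in\mathbb N$ and $0<\eps<1/(2N)$, there is
$\rho_1\in\scal$ with $\|\rho_1\|_k<3\eps$ and $\rho_0+\rho_1\in U_N$.

Let $f_0=f_{\rho_0}$, and let $h$ be given by Lemma \ref{lem-peierls}. Let $F$ be
given by Proposition \ref{prop-key} with $H=N+h+2$, and let $\zeta$ be a centered
Gaussian variable of variance $\eps$. We take $f_0$, $F$ and $\zeta$ to be
independent. For $\lambda\ge1$, put
\[
F_\lambda(z)=F(z/\lambda)+\zeta.
\]
The covariance of $F$ is bounded in absolute value by $\eps$, so the covariance of
$F_\lambda$ is nonnegative. We claim that
\begin{equation}\label{eq-liminf}
\liminf_{\lambda\to\infty}\prob[f_0+F_\lambda\in\acal_N]\ge1-2\eps.
\end{equation}

With probability at least $1-2\eps$, we have $|\zeta|\le1$, and $F>H$ on a compact
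set $\Gamma$ enclosing the origin. Condition on such $F$ and $\zeta$. Choose
$\delta>0$ such that $F>H$ on the $2\delta$-neighborhood of $\Gamma$, and $R$ such
that $\Gamma\subset B_R$. Let $\lambda$ be so large that $\delta\lambda\ge N$ and
that $B_N$ lies in the component of the origin in $\R^2\setminus\lambda\Gamma$.
Let $R'>\lambda(R+\delta)$ be an integer.

Any path from $B_N$ to $\partial B_{R'}$ meets $\lambda\Gamma$ at some point
$z\in B_{\lambda R}$. Consider its part from $z$ to the first subsequent point at
distance $\delta\lambda$ from $z$. On this part, $F_\lambda^{(N)}>H-1$. On the
event of Lemma \ref{lem-peierls}, this part also contains a point where
$f_0^{(N)}>-h$, and at that point
\[
(f_0+F_\lambda)^{(N)}\ge f_0^{(N)}+F_\lambda^{(N)}>H-1-h=N+1.
\]
So on that event $T_{N,R'}(f_0+F_\lambda)\ge N+1$. Since $f_0$ is independent of
$(F,\zeta)$, Lemma \ref{lem-peierls} and Fatou's lemma give (\ref{eq-liminf}).

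Let $\nu_\lambda$ be the spectral measure of $F_\lambda$. Its total mass is at most
$2\eps$, and its moments are finite because its covariance is smooth. By scaling,
$\int(1+|\xi|)^k\,d\nu_\lambda$ tends to the total mass as $\lambda\to\infty$. Thus
we can fix $\lambda$ such that
\[
\int(1+|\xi|)^k\,d\nu_\lambda<3\eps\qquad\text{and}\qquad
\prob[f_0+F_\lambda\in\acal_N]>1-1/N.
\]

Now let $\rho_1=\nu_\lambda*\varphi_L$. Its covariance is that of $F_\lambda$
multiplied by $\chi(\cdot/L)\ge0$, and so $\rho_1\in\scal$. As $L\to\infty$, we have
$\|\rho_1\|_k\to\int(1+|\xi|)^k\,d\nu_\lambda$, and $f_{\rho_0+\rho_1}$ converges in
law to $f_0+F_\lambda$. Since $\acal_N$ is open, any sufficiently large $L$ has
the required properties.
\end{proof}

We can now complete the proof of the main result.

\begin{proof}[Proof of Theorem \ref{thm-generic}]
Let $U_N'=\{\rho\in\scal:\kappa_\rho>0\text{ on }B_N\}$. This set is open. It is
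also dense, as one sees by adding a small multiple of $e^{-|\xi|^2/2}$ to any
element of $\scal$. By Lemma \ref{lem-dense} and the Baire category theorem,
$\bigcap_N(U_N\cap U_N')$ is a dense $G_\delta$ subset of $\scal$.

Let $\rho$ belong to this set, and write $f=f_\rho$. Properties (1) and (2) of
Theorem \ref{thm-main} are clear. Since $\prob[f\in\acal_N]\to1$, almost surely
$f\in\acal_N$ for infinitely many $N$.

On this event, let $\ell\in\R$ and $r\ge0$, and let $\mathcal C$ be a component of
the closed $r$-neighborhood of $\{f\le\ell\}$. Choose $N>\max(\ell,r)$ such that
$f\in\acal_N$ and $\mathcal C$ meets $B_N$. Then $\mathcal C$ is contained in a
component of the open set $\{f^{(N)}<N\}$. This component is path connected and
meets $B_N$. Since $T_{N,R}(f)>N$ for some $R$, it does not meet $\partial B_R$.
Hence $\mathcal C$ is bounded.

Finally, $-f$ has the same law as $f$, so the same conclusion holds almost surely
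for the sets $\{f\ge\ell\}$. This proves property (3).
\end{proof}

\end{document}
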